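\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsthm,amssymb,a4wide}

\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\BB{\mathcal{B}}
\def\EE{\mathcal{E}}
\def\GG{\mathbf{G}}
\def\YY{\mathbf{Y}}
\def\yy{\mathbf{y}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\GU{\mathrm{GU}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\SO{\mathrm{SO}}
\def\End{\mathrm{End}}
\def\Alt{\mathrm{Alt}}
\def\rad{\mathrm{rad}\,}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}

\title[Braid groups inside non-semisimple Hecke algebras]{Image of the braid groups inside the non-semisimple finite Iwahori-Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the image of the commutator subgroup of the braid group in the Iwahori-Hecke algebra of type A over a finite field, radical included, without assuming semisimplicity. The result holds in every characteristic, for all $n\geq 5$ and every parameter whose order is not $1,2,3,4,6$. For the orders $2,3,4,6$, in characteristic at least $5$, we prove that the image in a simple module is still the expected classical group, outside two explicit families of modules.
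\end{abstract}

\maketitle

\section{Introduction}

The Hecke algebra $H_n(\alpha)$ is the quotient of the group algebra of the braid group $B_n$ by the relations $(\sigma_i+1)(\sigma_i-\alpha)=0$. Over a finite field it provides a finite quotient of $B_n$. The purpose of this paper is to identify that quotient when $H_n(\alpha)$ is not semisimple, which, for a given $\alpha$, happens for all but finitely many $n$. As is customary, we work with the commutator subgroup $\BB_n$ of $B_n$. We begin with the earlier results.

Over $\C$, the closure of the image was found by Freedman, Larsen and Wang for the unitary representations \cite{FLW} and by Marin for a generic parameter \cite{Ma}; see also \cite{Ku} for the Jones representations. Over finite fields the question was raised by Strambach and V\"olklein \cite{SV}, who noticed that the Burau representation is covered by the classification of pseudo-reflection groups. Let $e$ be the order of $\alpha$. Assuming $e>n$ and $e\notin\{2,3,4,5,6,10\}$, Brunat and Marin settled the case of the Temperley-Lieb algebra \cite{BM}, and Brunat, Magaard and Marin that of $H_n(\alpha)$ \cite{BMM}. Esterle then treated other Coxeter types, again in the semisimple case \cite{Es1,Es2}. The case $e\leq n$ is posed as a problem in \cite{BMM}, both over finite fields and over $\C$.

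We need some notation in order to state our result. Let $\alpha\in\overline{\F}_p^{\,\times}$, $\alpha\neq1$, and set
$$
F=\F_p(\alpha),\qquad k=\F_p(\alpha+\alpha^{-1}),\qquad K=k[X]/(X^2-(\alpha+\alpha^{-1})X+1).
$$
For $e>2$, the algebra $K$ is $k\times k$ if $F=k$, and is $F$ otherwise. Accordingly $\SU_N(K)$ stands for $\SL_N(k)$ or for the special unitary group of $F/k$. We take $H_n=H_n(\alpha)$ over $F$, and write $s_i$ and $G_n$ for the images of $\sigma_i$ and $\BB_n$. With $c=\alpha+\alpha^{-1}-2$, the elements $g_i=(1-\alpha^{-1})s_i$ satisfy $g_i^2=c(g_i+1)$. They generate a $k$-form $A_n$ of $H_n$. It contains $G_n$ and has an anti-involution given by $g_i^*=c-g_i=-cg_i^{-1}$. We put $\omega=g_1/c$ and $\Alt(J)=\{z-z^*\,;\,z\in J\}$. To a $*$-stable ideal $J$ of $A_n$ we attach the group
$$
O(J)=\{x\in 1+J\ ;\ x^*\omega x-\omega\in\Alt(J)\}.
$$
For odd $p$ the condition just means $x^*x=1$. For $e\geq5$, let $I_n$ be the ideal of $A_n$ generated by the block of $A_4$ labelled by $[2,2]$, and let $E_n$ be the last term of the derived series of $O(I_n)$.

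\begin{theor}\label{main}
Assume $n\geq5$ and $e\notin\{1,2,3,4,6\}$. Then $G_n$ contains $E_n$, and the unreduced Burau representation induces an exact sequence
$$
1\to E_n\to G_n\to\Gamma_n\to1 .
$$
Here $\Gamma_n=\SU_{n-1}(K)$ if $e\nmid n$. If $e\mid n$, then $\Gamma_n=\mathcal{H}\rtimes\SU_{n-2}(K)$ is the stabilizer of an isotropic vector in $\SU_n(K)$, with $\mathcal H$ a Heisenberg group of order $|k|^{2n-3}$.
\end{theor}

Modulo the radical the theorem takes the following form. The simple $H_n$-modules $D^\la$ are indexed by the $e$-regular partitions of $n$. Twisting by $s_i\mapsto-\alpha s_i^{-1}$ induces the Mullineux involution $\la\mapsto m(\la)$. For $N=\dim D^\la$ we define a classical group $G(\la)$ as follows (see Lemma \ref{factors}).
\begin{itemize}
\item If $\la\neq m(\la)$, then $G(\la)=\SU_N(K)$.
\item If $\la=m(\la)$, then $D^\la$ is defined over $k$ and carries an invariant bilinear form.
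\begin{itemize}
\item If $p$ is odd and the form is alternating, $G(\la)=\Sp_N(k)$.
\item Otherwise $G(\la)=\Omega_N^{\pm}(k)$. For $e>2$, the sign is $-$ exactly when $F\neq k$ and $N\equiv2 \bmod 4$.
\end{itemize}
\end{itemize}
Let $\EE_n$ be the set of $\la$ such that $D^\la$ is not a composition factor of a Specht module of hook shape.

\begin{cor}\label{corss}
Under the assumptions of Theorem \ref{main}, the image of $\BB_n$ in $H_n/\rad H_n$ is
$$
\SU_d(K)\times\prod_{\la\in\EE_n/m}G(\la),
$$
where $d=n-2$ if $e\mid n$, and $d=n-1$ otherwise.
\end{cor}

For $e>n$ this is the theorem of \cite{BMM}, with the order $10$ added and with one correction. For $p=2$ and $\la=\la'$, the list in \cite{BMM} (arXiv version of January 2014) has a symplectic group, whereas the image preserves a quadratic form by Lemmas \ref{form} and \ref{factors}.

Corollary \ref{corss} is false for $e=4$ and $e=6$, because the unitary Jones representations then have finite image over $\C$ \cite{Jo}. For $e=2$ and $e=3$ there is no block $[2,2]$. For these four orders we prove the following.

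\begin{theor}\label{small}
Assume $n\geq5$, $p\geq5$ and $e\in\{2,3,4,6\}$, and let $\la\in\EE_n$. If $e\in\{4,6\}$, assume also that some Jucys-Murphy element does not act semisimply on $D^\la$. Then the image of $\BB_n$ in $\GL(D^\la)$ is $G(\la)$.
\end{theor}

\begin{cor}\label{corC}
Let $n\geq5$, let $\alpha\in\C$ have finite order $e\geq2$, and let $D$ be a simple module for the complex algebra $H_n(\alpha)$ which is not a composition factor of a hook Specht module. If $e\in\{4,6\}$, assume that some Jucys-Murphy element does not act semisimply on $D$. Then the Zariski closure of the image of $\BB_n$ is $\SL(D)$, $\Sp(D)$ or $\SO(D)$.
\end{cor}

The proof is organized as follows. The invariant forms are set up in \S2. In \S3 we deal with the Burau representation and with $n=5$, following \cite{SV,BM} in the use of pseudo-reflections. In \S4 we generate $E_n$ by two opposite unipotent subgroups. The main step is in \S5, where we show that $G_n$ contains them. There is no induction on $n$: the unipotent elements of $G_n$ define a subring of $A_n$, and this subring is an ideal because $\sigma_5,\dots,\sigma_{n-1}$ commute with $B_4$. In particular Theorem \ref{main} uses neither the modular branching rules nor the classification of finite simple groups. The commutator calculus and the treatment of quadratic forms are borrowed from the theory of unitary groups over rings \cite{HO}. Unipotent radicals were used by Venkataramana \cite{Ve} to study the Burau representation in characteristic $0$. Theorem \ref{small} is proved in \S6, by combining Thompson's theorem on quadratic pairs with the two-eigenvalue method of \cite{FLW}.

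Two questions are left open. For $e\in\{2,3,4,6\}$ we describe the image only in one simple module at a time, and not in the whole algebra. Moreover, the three cases $(p,e)=(2,3),(3,2),(3,4)$ are not covered at all. (For $\alpha=1$ the image is the alternating group.)

\section{Preliminaries on Hecke algebras}

We refer to \cite{Mat} for Hecke algebras and to \cite{GLS} for groups of Lie type. We often write $A,I,G$ for $A_n,I_n,G_n$. Unless stated otherwise $n\geq5$, so that $\BB_n$ is perfect \cite{GL}. The group $B_n$ acts on $A$ by conjugation, and this action commutes with $*$. We call $x$ \emph{skew} if $x^*=-x$. Note that $\omega+\omega^*=1$.

\begin{lemma}\label{form}
The set $O(J)$ is a group whose elements satisfy $x^*x=1$, and it does not change if an element of $\Alt(A)$ is added to $\omega$. It is normalized by $O(A)$ and by $B_n$. Moreover $G\subset O(A)$.
\end{lemma}
\begin{proof}
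Adding $x^*\omega x-\omega$ to its image under $*$ gives $x^*x-1$, which therefore vanishes on $O(J)$. Since $\Alt(J)$ is stable under $z\mapsto x^*zx$, the finite set $O(J)$ is a group. For $x\in1+J$ and $z\in A$ we have $x^*zx-z\in J$, so $\omega$ may be replaced with $\omega+z-z^*$.

The other claims follow once we know that $B_n$ fixes $\omega$ modulo $\Alt(A)$. For $|i-j|\geq2$ we have $g_ig_j-(g_ig_j)^*=c(g_i-g_j^*)$, hence $g_i\equiv g_j^*\equiv g_j$. As $n\geq5$, all the $g_i$ are congruent, and $g_i^{-1}g_1g_i\equiv g_i^{-1}g_ig_i\equiv g_1$.
\end{proof}

\begin{lemma}\label{factors}
The minimal $*$-stable factors of $A/\rad A$ correspond to the orbits $\{\la,m(\la)\}$. In each of them $O(A)$ maps into a classical isometry group whose commutator subgroup is $G(\la)$. In particular $G$ maps into $G(\la)$.
\end{lemma}
\begin{proof}
The simple modules are absolutely simple, and self-dual for the anti-automorphism fixing the $s_i$. So the dual of $D^\la$ with respect to $*$ is $D^{m(\la)}$. If $F\neq k$, the Galois conjugate of $D^\la$ with respect to the $k$-form $A$ is also $D^{m(\la)}$. Indeed, both operations send the Specht character of shape $\mu$ to that of shape $\mu'$, since this is so for a generic parameter (compare \cite[\S3]{BMM}). The simple characters are linearly independent and are integral combinations of Specht characters, so the two operations agree on them.

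Thus the factor is $M_N(K)$ with an involution of the second kind if $\la\neq m(\la)$. Otherwise it is $M_N(k)$, with the adjoint involution of a bilinear form $(\ ,\ )$. When this form is symmetric, which is always so for $p=2$, it is the polar form of $Q(v)=(\omega v,v)$, and $O(A)$ preserves $Q$. If moreover $e>2$, the action of $k[g_1]\simeq K$ exhibits $Q$ as $v\mapsto\langle v,v\rangle$ for a hermitian form of rank $N/2$ over $K$. This gives the sign.
\end{proof}

The next argument is in the spirit of \cite{FLW}. It is valid for all $n$.

\begin{lemma}\label{irr}
Let $D$ be a simple module over $H_n\otimes\bar k$. A finite non-scalar subgroup of $\GL(D)$ normalized by $B_n$ is irreducible.
\end{lemma}
\begin{proof}
An operator $s$ with $s^2=as+b$ and $ab\neq0$ fixes every member $D_1$ of a system of imprimitivity, for otherwise $s^2D_1$ would not be a member. This applies to the $s_i$, so $B_n$ acts primitively. By Clifford theory $D=D_1\otimes D_2$, where our subgroup acts irreducibly on $D_1$ and trivially on $D_2$, and $s_i=a_i\otimes b_i$. Suppose that neither $a_1$ nor $b_1$ is scalar. If $\alpha\neq-1$, the two eigenvalues of $s_1$ must then be opposite, which contradicts $\alpha\neq1$. If $\alpha=-1$, then $p$ is odd and $s_1$ has a Jordan block of size at least $3$, again a contradiction. Since the $s_i$ are conjugate, they are all scalar on the same factor. This factor has dimension $1$, so it is $D_2$.
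\end{proof}

\emph{From now on and until the end of \S5 we assume $e\notin\{1,2,3,4,6\}$.} Then $|k|\geq4$ and $-\alpha$ has order at least $5$. We write $x\mapsto\bar x$ for the involution of $K$. For $d\geq3$, the $\F_p\SU_d(K)$-module $K^d$ is semisimple, has no trivial summand, and has endomorphism ring $K$. By the density theorem,
\begin{equation}\label{span}
\text{the elements $u-1$, for $u\in\SU_d(K)$, generate $M_d(K)$ additively.}
\end{equation}

The algebras $A_3$ and $A_4$ are semisimple. Their blocks $[2,1]$ and $[2,2]$ are isomorphic to $M_2(k)$, with $x^*=\mathrm{tr}(x)-x$. Let $f$ be the unit of the block $I_4$, and let $\eps\in I_4$ be an idempotent of rank one, so that $f=\eps+\eps^*$ and $I=A\eps A$.

The partitions $[3,2]$ and $[2,2,1]$ are $e$-cores, hence they afford a direct factor $M\simeq M_5(K)$ of $A_5$. We denote its unit by $\phi$. They are the only partitions of $5$ containing $[2,2]$, so $I_4\subset M\subset I$ and $\eps$ has rank one over $K$. A Witt basis gives matrix units $e_{ij}\in M$, for $i,j\in\{0,\pm1,\pm2\}$, such that
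$$
e_{ij}^*=e_{-j,-i},\qquad e_{11}=\eps .
$$
We view $\SU_5(K)$ inside $A^\times$ through $u\mapsto u+1-\phi$. Fix $\theta\in K$ with $\theta+\bar\theta=1$. A skew element $y\in M$ equals $\theta y-(\theta y)^*$, hence
\begin{equation}\label{skew}
\text{every skew element of $M$ belongs to $\Alt(I)$.}
\end{equation}

\section{The Burau factorisation}

Let $\beta\in K$ be the class of $X$, so that $\bar\beta=\beta^{-1}$. We map $K$ to $F$ by $\beta\mapsto\alpha$, and write $t$ both for $-\beta$ and for $-\alpha$. Let $W_n$ be the free $K$-module on $w_1,\dots,w_{n-1}$, with the hermitian form
$$
\langle w_i,w_i\rangle=1,\qquad\langle w_{i+1},w_i\rangle=-(1+\beta)^{-1},\qquad\langle w_i,w_j\rangle=0\ \text{ for }|i-j|\geq2 .
$$
Its determinant is $(1+\beta+\dots+\beta^{n-1})/(1+\beta)^{n-1}$, so it is nondegenerate if and only if $e\nmid n$. The reduced Burau representation lets $\sigma_i$ act as the unitary reflection $v\mapsto v+(t-1)\langle v,w_i\rangle w_i$. The unreduced one, $V_n$, is the restriction of $W_{n+1}$ to $B_n$. Both are $A_n$-modules via $g_i\mapsto(\bar\beta-1)\sigma_i$, and $I_n$ annihilates them. If $s_i$ acts as $-\Lambda^j\sigma_i$, then $\Lambda^j(W_n\otimes_KF)$ has the same composition factors as the Specht module of shape $[j+1,1^{n-j-1}]$, because the two are generically isomorphic.

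We use the following theorem, in the form given in \cite[Theorem 1.1]{BM}.

\begin{theor}[Wagner \cite{Wa}, Sere\v{z}kin and Zalesski\u{\i}]\label{wagner}
Let $d\geq3$, and let $H\subset\GL_d(\bar k)$ be a finite primitive irreducible group generated by semisimple pseudo-reflections of order at least $3$, and at least $4$ if $d\leq4$. Then, up to conjugation, $\SL_d(q_0)\subset H\subset\GL_d(q_0)$ or $\SU_d(q_0)\subset H\subset\GU_d(q_0)$, for some power $q_0$ of $p$.
\end{theor}

\begin{lemma}\label{refl}
Let $D$ be a simple $H_n$-module of dimension $d\geq3$, with $n\geq4$, on which $\BB_n$ acts through $\SU_d(K)$. Assume that the two eigenvalues of $s_1$ have different multiplicities, and that some braid acts as a scalar multiple of a pseudo-reflection as in Theorem \ref{wagner}. Then the image of $\BB_n$ is $\SU_d(K)$.
\end{lemma}
\begin{proof}
The $B_n$-conjugates of the pseudo-reflection generate a group $H$. It is irreducible by Lemma \ref{irr}, and primitive by the first sentence of the proof of that lemma. Let $S$ be the subgroup $\SL_d(q_0)$ or $\SU_d(q_0)$ given by Theorem \ref{wagner}. As $s_1$ normalizes $S$, a scalar multiple of $s_1$ lies in $\GL_d(q_0)$, respectively $\GU_d(q_0)$. Its eigenvalues have different multiplicities, so each is fixed by $x\mapsto x^{q_0}$, respectively $x\mapsto x^{-q_0}$. The same holds for their ratio $t$.

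In the first case $F\subset\F_{q_0}$. In the second case $k\subset\F_{q_0}$ and $\alpha\notin k$. In both cases $S$ is perfect, hence lies in the image of $\BB_n$, and $|S|\geq|\SU_d(K)|$.
\end{proof}

In particular, for $n\geq4$ and $e\nmid n$, the image of $\BB_n$ on $W_n$ is $\SU(W_n)$.

\begin{prop}\label{burau}
The image of $\BB_n$ on $V_n$ is $\Gamma_n$. Every perfect central extension of $\Gamma_n$ is trivial.
\end{prop}
\begin{proof}
If $e\nmid n$, then $V_n$ is the sum of $W_n$ and a trivial module, and the first claim is proved. Assume $e\mid n$. Then $W_{n-1}$ and $V_n$ are nondegenerate. Write $w_{n-1}=w+v$ with $w\in W_{n-1}$ and $v\perp W_{n-1}$. The vector $v$ spans the radical of $W_n$ and is fixed by $B_n$. Its stabilizer in $\SU(V_n)$ is $\mathcal H\rtimes S$, where $S=\SU(W_{n-1})$ is the image of $\BB_{n-1}$. The group $Z=[\mathcal H,\mathcal H]$ is central of order $|k|$, and $\mathcal H/Z\simeq W_{n-1}$, the class $y$ acting on $W_n$ by $x\mapsto x+\langle x,y\rangle v$.

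Let $r$ be the unitary reflection along $w$ with eigenvalue $t$. The element $\sigma_{n-1}r^{-1}=(\sigma_{n-1}\sigma_1^{-1})(\sigma_1r^{-1})$ belongs to the image of $\BB_n$. It lies in $\mathcal H$, and its class is a unit multiple of $w$. Since $\langle w,w\rangle=1$, (\ref{span}) shows that the image covers $\mathcal H/Z$. It therefore contains $\mathcal H$.

We turn to the second claim. For $d\geq3$ and $|k|\geq4$ the Schur multiplier of $\SU_d(K)$ is trivial, except for $\SL_3(4)$ \cite[\S6.1]{GLS}. This group does not occur, because $|k|=4$ forces $e=5$ and $F\neq k$. So we may assume $e\mid n$, and $S$ lifts to the given extension. Let $\tilde{\mathcal H}$ and $\tilde Z$ be the preimages of $\mathcal H$ and $Z$. Since the extension is perfect, $\tilde Z$ is central. Commutators thus define an $S$-invariant alternating biadditive map $W_{n-1}\times W_{n-1}\to\tilde Z$. By (\ref{span}), the $S$-invariant alternating $\F_p$-bilinear forms are the $\mathrm{Tr}_{K/\F_p}(a\langle x,y\rangle)$ with $a+\bar a=0$. Hence $[\tilde{\mathcal H},\tilde{\mathcal H}]$ has order at most $|k|$.

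The abelianization of $\tilde{\mathcal H}$ is an extension of $W_{n-1}$ by a trivial $S$-module. It splits, since $W_{n-1}$ is self-dual over $\F_p$ and $H^0(S,W_{n-1})=H^1(S,W_{n-1})=0$ \cite{JP}. By perfectness the trivial summand is zero. Therefore $|\tilde{\mathcal H}|\leq|\mathcal H|$.
\end{proof}

For $e\neq5,10$ the next statement follows from \cite{BM}.

\begin{prop}\label{five}
The group $G_5$ contains $\SU_5(K)$.
\end{prop}
\begin{proof}
Let $\sigma_i$ act as $-s_i$ on the module $[2,2,1]$, where its eigenvalues $1$ and $t$ have multiplicities $3$ and $2$. The restriction to $B_4$ is $(W_4\oplus W_3)\otimes_KF$, the action on $W_3$ being through the morphism $B_4\to B_3$ that sends $\sigma_3$ to $\sigma_1$. The kernel of this morphism contains $\sigma_1\sigma_3^{-1}$, so it maps onto the quasi-simple group $\SU(W_4)$.

Put $j=1$ if $t$ has even order, and $j=2$ otherwise. Then $\zeta=\alpha^{3j}$ has order at least $3$ and is a power $t^a$ of $t$. Since $(\sigma_1\sigma_2)^3$ acts on $W_3\otimes F$ as $\alpha^3$, the braid $\sigma_1^a(\sigma_1\sigma_2)^{3j}$ has eigenvalues $\zeta,\zeta^2$ there. Its determinant on $W_4\otimes F$ is $\zeta^3$. Multiplying it by an element of the above kernel we get $\mathrm{diag}(\zeta,\zeta,\zeta,\zeta,\zeta^2)$. By Lemma \ref{refl}, the projection of $G_5$ to $M$ is $\SU_5(K)$.

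The simple modules of $(1-\phi)A_5$ occur in hooks. So the projection of $G_5$ to $(1-\phi)A_5$ is an extension of a quotient of $\Gamma_5$ by a $p$-group, and $\mathrm{PSU}_5(K)$ is not one of its composition factors. Goursat's lemma gives the result.
\end{proof}

\begin{prop}\label{arcs}
If $x\in G$ acts trivially on $V_n$, then $x^{-1}g_ix-g_i\in\Alt(I)$ for all $i$.
\end{prop}
\begin{proof}
A half-twist $\gamma$, that is a $B_n$-conjugate of $g_1$, acts on $V_n$ as $\bar\beta-1$ times the reflection along a unit vector $w\in W_n$. Put $[\gamma]=w\otimes\bar w$. This lies in the $k$-space of hermitian tensors on $W_n$, which has dimension $(n-1)^2$.

Place the punctures on a line. We call $\gamma$ \emph{monotone} if its arc runs from left to right, from $i$ to $j$ say, passing above or below each puncture in between. Equivalently, $\gamma$ is the conjugate of $g_i$ by $g_{j-1}^{\pm1}\cdots g_{i+1}^{\pm1}$. We have $\sigma_{i+1}w_i=w_i+\beta w_{i+1}$ and $\sigma_{i+1}^{-1}w_i=w_i+w_{i+1}$. So $w=w_i+\dots+\beta^{\ell}w_{j-1}$, where $\ell$ is the number of $+$ signs. For $j-i\geq2$ this gives
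\begin{equation}\label{lead}
[\gamma]\equiv\beta^{-\ell}\,w_i\otimes\bar w_{j-1}+\beta^{\ell}\,w_{j-1}\otimes\bar w_i
\end{equation}
modulo tensors supported on shorter intervals. Since $1,\beta$ span $K$, induction on $j-i$ shows that the monotone $[\gamma]$ span all hermitian tensors.

Consider first half-twists in $B_4$, and a relation $\sum a_\gamma[\gamma]=0$ over $k$. Taking traces gives $\sum a_\gamma=0$. So $\sum a_\gamma\gamma$ is skew and vanishes in the four hook representations of $H_4$. It thus lies in $I_4$, and in $\Alt(I)$ by (\ref{skew}). Hence the following holds modulo $\Alt(I)$, in $B_4$ and in each of its conjugates in $B_n$.
\begin{enumerate}
\item[(a)] Every half-twist is a linear combination of monotone ones.
\item[(b)] Modulo shorter monotone half-twists, the four longest ones satisfy $\gamma_{+-}\equiv\gamma_{-+}$ and $\gamma_{++}+\gamma_{--}\equiv(\alpha+\alpha^{-1})\gamma_{+-}$, by (\ref{lead}).
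\end{enumerate}

Let $L\subset A/\Alt(I)$ be the span of the monotone half-twists of $B_n$. Four punctures, joined in increasing order by three monotone arcs, define a conjugate of $B_4$ whose monotone half-twists are monotone in $B_n$. Given a generator $g_r$ and a monotone $\gamma$ from $i$ to $j$, some subgroup of this kind contains both: take four punctures including $i,j,r,r+1$, and follow the signs of $\gamma$. By (a), $L$ is stable under $B_n$.

Now apply (b) to the endpoints of $\gamma$ and any two punctures between them. Modulo shorter monotone half-twists, $\gamma$ depends only on $(i,j,\ell)$, and it satisfies a linear recurrence of order two in $\ell$. Therefore $\dim L\leq(n-1)+2\binom{n-1}{2}=(n-1)^2$. On the other hand the action of $\sum a_\gamma\gamma$ on $V_n$ determines $\sum a_\gamma$, which is read on $V_n/W_n$, and then $\sum a_\gamma[\gamma]$, because $V_n$ maps onto the dual of $W_n$. So the image of $L$ in $\End(V_n)$ has dimension $(n-1)^2$, and $L\to\End(V_n)$ is injective. The class of $x^{-1}g_ix-g_i$ lies in its kernel.
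\end{proof}

\begin{lemma}\label{hooks}
The ideal $I$ annihilates $D^\la$ if and only if $\la\notin\EE_n$.
\end{lemma}
\begin{proof}
It annihilates the hook Specht modules by the branching rule. Conversely assume $ID^\la=0$, and put $u_i=\alpha-s_i$. Let $a\leq n$ be maximal such that $X=\bigcap_{i<a}\ker u_i$ is nonzero. We claim that $s_j$ acts on $X$ as $-1$ for all $j>a$. Then $D^\la$ is a quotient of the module induced from the representation $[a]\otimes[1^{n-a}]$ of $H_a\otimes H_{n-a}$, and Pieri's rule gives $\la\notin\EE_n$.

By conjugation it suffices to treat $j=a+1$. If the claim fails, some nonzero $v\in X$ has $u_{a+1}v=0$. Then $\ker u_1\neq0$, so $a\geq2$. The module $N=H_{a+2}v$ is a quotient of the permutation module of type $(a,2)$ and is killed by $f$. Its restriction to $H_4$ thus involves only $[4]$ and $[3,1]$. Hence, on $N$,
$$
u_iu_{i\pm1}u_i=\alpha u_i,\qquad u_iu_j=0\ \text{ for }|i-j|\geq2 .
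$$
It follows that $N$ is spanned by $v$, the vectors $v_i=u_iu_{i+1}\cdots u_av$ for $i\leq a$, and $v_{a+1}=u_{a+1}v_a$, and that $u_iN=Fv_i$. By the maximality of $a$, the operators $u_1,\dots,u_a$ have no common kernel. So $\dim N\leq a$ and the $u_i$, being conjugate, all have rank one.

Write $u_ix=\varphi_i(x)v_i$ and $[r]=1+\alpha+\dots+\alpha^{r-1}$. The tridiagonal matrix $(\varphi_i(v_j))$ of size $a+1$ has determinant $[a+2]$. It is singular, so $e\mid a+2$. Deleting its row and column of index $a$ leaves the determinant $[a][2]\neq0$. Hence the $a$ forms $\varphi_i$, $i\neq a$, have no common kernel on $N$. But they all vanish on $v$, a contradiction.
\end{proof}

\section{Group-theoretic technicalities}

In this section we replace $\omega$ with $\theta\phi+(1-\phi)g_4/c$, as we may by Lemma \ref{form} and (\ref{skew}). It now commutes with $M$ and with $A_3$. We let $P$ be the $p$-group $O(I)\cap(1+\rad A)$.

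Let $\eta$ be an idempotent commuting with $\omega$, such that $\eta\eta^*=\eta^*\eta=0$, and put $\eta_0=1-\eta-\eta^*$. We give $\eta,\eta_0,\eta^*$ the weights $1,0,-1$ and grade $A$ so that the degree of $aAb$ is the weight of $a$ minus that of $b$. The involution preserves degrees, so $I$ and $\Alt(I)$ are graded. Let $U(\eta)$ be the group of $x\in O(I)$ such that $x-1$ has only components of positive degree.

\begin{lemma}\label{heis}
\begin{enumerate}
\item[(i)] $U(\eta)=\{1+y-y^*-y\omega y^*+z\ ;\ y\in\eta I\eta_0,\ z\in\Alt(\eta I\eta^*)\}$. The map $\yy:x\mapsto y$ is a morphism. If $\yy(x)=y$ and $\yy(x')=y'$, then $xx'x^{-1}x'^{-1}=1+y'y^*-yy'^*$.
\item[(ii)] Every $x\in P$ can be written $u_-du_+$, with $u_+\in U(\eta)$, $u_-\in U(\eta^*)$ and $d\in P$ of degree $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The equation $x^*x=1$ in degree $1$ shows that $x=1+u$ with $u=y-y^*+z'$, $y\in\eta I\eta_0$ and $z'\in\eta I\eta^*$. Modulo $\Alt(I)$ we have $u^*\omega\equiv\omega^*u$. So $x^*\omega x-\omega\equiv u+u^*\omega u\equiv z'+y\omega y^*$. The rest is a direct computation.

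(ii) Gaussian elimination gives such a product, with block triangular and block diagonal factors in $1+(I\cap\rad A)$. Modulo $\Alt(I)$ we have
$$
(u_-d)^*\omega(u_-d)\equiv(u_+^{-1})^*\omega u_+^{-1}.
$$
The left side is $d^*\omega d$ plus terms of negative degree, and the right side is $\omega$ plus terms of positive degree. Hence $d$ and $u_+$ belong to $O(I)$, and so does $u_-$.
\end{proof}

We first take $\eta=\eps$, and write $\pi=1-f$ for $\eta_0$. All components of nonzero degree then lie in $I$. So $U(\eps)$ contains every $x\in O(A)$ for which $x-1$ has positive degree. Since $\eps=e_{12}e_{21}$, every element of $\eps A\eps^*$ is a product $y'y^*$ with $y,y'\in\eps A\pi$. By the commutator formula,
\begin{equation}\label{frattini}
\text{a subgroup of $U(\eps)$ which $\yy$ maps onto $\eps A\pi$ is equal to $U(\eps)$.}
\end{equation}

\begin{prop}\label{elem}
The group $E_n$ is generated by $U(\eps)$ and $U(\eps^*)$. Its image in $A/\rad A$ is $\prod_{\la\in\EE_n/m}G(\la)$.
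\end{prop}
\begin{proof}
Let $E=\langle U(\eps),U(\eps^*)\rangle$. A quasi-simple classical group is generated by the unipotent radicals of two opposite proper parabolic subgroups. In particular $\SU_5(K)\subset E$. Taking commutators with $a\eps+a^{-1}\eps^*+\pi$, for $a\in k\setminus\{0,1\}$, we see from (\ref{frattini}) that $E$ is perfect.

By Lemma \ref{hooks}, $\eps$ is nonzero exactly in the factors of $A/\rad A$ indexed by $\EE_n$. Their groups $G(\la)$ contain $\SU_5(K)$ and are quasi-simple. The description in Lemma \ref{heis}(i) also holds in $A/\rad A$. It shows that $U(\eps)$ and $U(\eps^*)$ map onto the products, over these factors, of two opposite unipotent radicals. So $E$ maps onto $\prod G(\la)$.

It follows that $[O(I),O(I)]\subset EP$. By Lemma \ref{heis}(ii), $P$ normalizes $E$. Since $EP/E$ is a $p$-group and $E$ is perfect, $E=E_n$.
\end{proof}

\begin{prop}\label{central}
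The group $G$ acts trivially on $E_nP/E_n$.
\end{prop}
\begin{proof}
Let $\eta_3$ be an idempotent of rank one in the block $M_2(k)$ of $A_3$, and take $\eta=(1-\phi)\eta_3$. We first prove $U(\eta)\subset E_n$. Let $Y'=\yy(E_n\cap U(\eta))$. For $y\in\eta A\eps$ the element $1+y-y^*$ lies in $U(\eta)\cap U(\eps^*)$, so $\eta A\eps\subset Y'$. By conjugation, $Y'$ is stable under right multiplication by every $x\in E_n$ with $x-1\in\eta_0A\eta_0$. Taking $x\in\SU_5(K)$ and using (\ref{span}) we get $\eta A\phi\subset Y'$. Taking $x\in U(\eps)$ with $\eps x\pi\in\eps A(\eta_0-\phi)$ we then get $\eta A\eps A(\eta_0-\phi)\subset Y'$. Thus $Y'=\eta I\eta_0$. Finally $\eta I\eta^*$ is spanned by products $y'y^*$ with $y'\in\eta A\eps$ and $y\in\eta A\eps^*$, so commutators give all of $U(\eta)$. In the same way $U(\eta^*)\subset E_n$.

For $a\in k^\times$ the element $a\eta+a^{-1}\eta^*+\eta_0$ belongs to $O(A)$. By Lemma \ref{heis}(ii) it acts trivially on $E_nP/E_n$. As $a$ and $\eta_3$ vary, these elements generate the group of all $\phi+(1-\phi)b$, for $b$ in the subgroup $\SL_2(k)$ of $A_3^\times$. An element $b$ of $G_3$ lies in this $\SL_2(k)$, and is the product of $\phi+(1-\phi)b$ and an element of $\SU_5(K)\subset E_n$. So $G_3$ acts trivially. We conclude because $\BB_n$ is the normal closure of $\BB_3$ in $B_n$.
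\end{proof}

\section{Proof of the main theorem}

\begin{prop}\label{core}
The group $G$ contains $E_n$.
\end{prop}
\begin{proof}
By Proposition \ref{five}, $G$ contains $\SU_5(K)$, in which $\eps$ and $\eps^*$ are conjugate. By Proposition \ref{elem} and (\ref{frattini}), it suffices to show that the additive group
$$
Y=\yy(G\cap U(\eps))
$$
equals $\eps A\pi$. We know that $\eps M\pi\subset Y$. Moreover $h^{-1}Yh=Y$ whenever $h\in A^\times$ normalizes $G$ and commutes with $\eps$ and $\eps^*$.

\emph{Step 1: decomposition of $Y$.} Take $h$ in the subgroup $\SU_3(K)$ supported on the indices $2,0,-2$. Then $Yh=Y$. By (\ref{span}), $Y$ is a right module over the corresponding algebra $M_3(K)$. Hence
$$
Y=Re_{12}\oplus Re_{10}\oplus Re_{1,-2}\oplus Y_0,
$$
where $Y_0=Y(1-\phi)$ and $R$ is an additive subgroup of $\eps A\eps$ containing $K\eps$. We put $Y_1=Re_{10}\oplus Y_0$.

\emph{Step 2: products.} Let $y\in Y_1$, and choose $x=1+y-y^*+z\in G$ with $z\in\eps A\eps^*$. We conjugate $x$ by the permutation matrix of $\SU_5(K)$ that exchanges $1$ with $2$ and $-1$ with $-2$. This gives
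$$
h=1+e_{21}y-y^*e_{-1,-2}+e_{21}ze_{-1,-2}\in G .
$$
Since $h-1\in\pi A\pi$, we have $Y(h-1)\subset Y$. For $r\in R$ and $y'\in Y_1$,
$$
re_{12}(h-1)=ry+rze_{-1,-2},\qquad y'(h-1)=-y'y^*e_{-1,-2}.
$$
By Step 1 we deduce $RY_1\subset Y_1$ and $Y_1Y_1^*\subset Re_{1,-1}$. In particular $R$ is a ring, $RY_0\subset Y_0$ and $e_{1,-1}R^*\subset Re_{1,-1}$. Therefore $\YY=Y_0\oplus\bigoplus_{j=-2}^{2}Re_{1j}$ satisfies
$$
R\YY\subset\YY,\qquad\YY M\subset\YY,\qquad\YY\YY^*\subset Re_{1,-1}.
$$

\emph{Step 3: a subring.} Let $J$ be the additive span of $\YY^*e_{-1,1}\YY$. By Step 2, $\YY J\subset R\YY\subset\YY$. So $J$ is a $*$-stable $k$-subspace closed under products. It contains $M$ and $\YY$, and $\eps J\subset\YY$.

We claim that $J$ is generated, as a ring without unit, by $Y$, $Y^*$ and $I_4$. These contain $\eps M\pi$, $\pi M\eps^*$ and a unit multiple of $e_{-1,1}$, so the ring they generate contains $M$. It then contains $\YY=Y+YM$ and $\YY^*$, which proves the claim. For $i\geq5$ the element $g_i$ centralizes $I_4$, hence normalizes $Y$ and $Y^*$. So $g_i$ normalizes $J$ for $i\geq5$.

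\emph{Step 4: the first generators.} Let $i\leq4$. By Witt's theorem there is $u\in\SU_5(K)$ such that $h=ug_i$ commutes with $\eps$ and $\eps^*$. For $y\in Y_0$ we have $h^{-1}yh=ayg_i$, where $a=\eps h^{-1}\eps$ is a unit of $K\eps\subset R$. Hence $Y_0g_i\subset Y_0$. Since $Mg_i=M$, we get $\YY g_i\subset\YY$, and so $Jg_i=J$. Applying $*$ gives $g_iJ=J$.

Thus $J$ is normalized by $B_n$ and stable under left and right multiplication by $g_1$. It is then stable under multiplication by every conjugate of $g_1$, so it is an ideal of $A$. As it contains $\eps$, we get $\eps A=\eps J\subset\YY$, and $Y=\YY\pi=\eps A\pi$.
\end{proof}

We can now prove Theorem \ref{main}. By Proposition \ref{burau}, $G$ maps onto $\Gamma_n$. Let $N$ be the kernel. It contains $E_n$, by Proposition \ref{core} and because $IV_n=0$.

By Proposition \ref{arcs}, $N$ is central modulo $I$. So the image of $G$ in $A/I$ is a perfect central extension of $\Gamma_n$, and Proposition \ref{burau} gives $N\subset1+I$. Applying Proposition \ref{arcs} again, with $\omega=g_1/c$, we get $N\subset O(I)$. The image of $N$ in $A/\rad A$ thus lies in $\prod_{\la\in\EE_n/m}G(\la)$, and $N\subset E_nP$ by Proposition \ref{elem}. By Proposition \ref{central}, $G/E_n$ is a perfect central extension of $\Gamma_n$. Hence $N=E_n$, and the theorem is proved.

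Corollary \ref{corss} follows. Indeed $E_n$ maps onto $\prod G(\la)$ and acts trivially on the composition factors of the hooks. On the sum of these, the image of $G$ is $\Gamma_n/O_p(\Gamma_n)=\SU_d(K)$.

\section{The remaining orders}

We place ourselves under the assumptions of Theorem \ref{small}, so that $k=\F_p$. Let $D=D^\la\otimes\bar k$, let $\hat G\subset\GL(D)$ be the group generated by the $s_i$, and put $t=-\alpha$. Since $\dim D>1$, the group $\hat G$ is not abelian, so no two consecutive $s_i$ commute. Recall that the pairs $(\sigma_i,\sigma_{i+1})$ are all conjugate, and so are the pairs $(\sigma_i,\sigma_j)$ with $j\geq i+2$. An element $u\neq1$ is called \emph{quadratic} if $(u-1)^2=0$.

\begin{lemma}
The group $\hat G$ contains a quadratic element.
\end{lemma}
\begin{proof}
For $e=2$ take $-s_1$, the unipotent part of $s_1$. For $e\geq3$ we use the generators $e(\mathbf i),y_r,\psi_r$ of $H_n$ from \cite{BK}. The $y_r$ are nilpotent, and $1-y_r$ is the unipotent part of the $r$-th Jucys-Murphy element. The latter is proportional to a braid, so $1-y_r\in\hat G$.

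Suppose that $y_r=0$ on $D$, as is the case for $r=1$. If $i_r=i_{r+1}$, the defining relations give $\psi_ry_{r+1}e(\mathbf i)=e(\mathbf i)$, so $e(\mathbf i)D=0$. If $i_r\neq i_{r+1}$, they give $y_{r+1}\psi_r^2e(\mathbf i)=\psi_ry_r\psi_re(\mathbf i)=0$, while $\psi_r^2e(\mathbf i)$ is $e(\mathbf i)$ or $\pm y_{r+1}e(\mathbf i)$. Hence $y_{r+1}^2=0$. So the first nonzero $y_r$ provides a quadratic element.

For $e=4,6$ such a $y_r$ exists by assumption. Let $e=3$, and suppose that all the $y_r$ vanish. A sequence with $e(\mathbf i)D\neq0$ then has $i_r\neq i_{r+1}$, and the braid relation for the $\psi_r$ gives $i_r\neq i_{r+2}$. So $\mathbf i=\pm(0,1,2,0,1,\dots)$. For $n\geq5$ this forces all the $\psi_r$ to vanish, hence $\dim D=1$, a contradiction.
\end{proof}

\begin{theor}[Thompson \cite{Th}; see also \cite{Ho,Ch}]\label{thompson}
For $p\geq5$, a nontrivial finite irreducible linear group in characteristic $p$ generated by quadratic elements is a central product of quasi-simple groups of Lie type in characteristic $p$.
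\end{theor}

Let $S$ be the normal subgroup of $\hat G$ generated by its quadratic elements. It is irreducible by Lemma \ref{irr}. Let $T_i=\bar k[s_i]^\times$, a connected subgroup of $\GL(D)$ containing $s_i$.

\begin{lemma}\label{alg}
There is a simple algebraic group $\GG\subset\SL(D)$, for which $D$ has restricted highest weight $\mu$, such that $S$ is a quasi-simple finite form of $\GG$ and $T_i\subset\bar k^\times\GG$ for all $i$.
\end{lemma}
\begin{proof}
A subspace of $\End(D)$ normalized by $s_i$ is normalized by $T_i$. For $e\neq2$ this holds because the eigenvalues $1,t,t^{-1}$ of $\mathrm{Ad}(s_i)$ are distinct. For $e=2$ it holds because $\mathrm{Ad}(1+a(s_i+1))$ is a polynomial of degree $2$ in $a$, and preserves the subspace for all $a\in\F_p$.

By Theorem \ref{thompson}, $S$ is a central product of groups $S_j$, and $D=\bigotimes D_j$ accordingly. The Lie algebra $\sum\mathfrak{sl}(D_j)$ is normalized by $s_i$, hence by $T_i$. Being connected, $T_i$ normalizes each of its minimal non-central ideals $\mathfrak{sl}(D_j)$. So $B_n$ normalizes each $S_j$, and $S$ is quasi-simple by Lemma \ref{irr}.

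A tensor product of two nontrivial unipotent operators is not quadratic. By Steinberg's tensor product theorem, $D$ is therefore a Frobenius twist of a restricted module. This defines $\GG$ and $\mu$. By the same theorem and the description of $\mathrm{Aut}(S)$ in \cite[\S2.5]{GLS}, an automorphism of $S$ preserving the isomorphism class of $D$ comes from an algebraic automorphism of $\GG$. So $s_i$ normalizes $\GG$, and $T_i$ normalizes the Lie algebra $\mathfrak g\subset\End(D)$ generated by the root vectors of $\GG$. The algebra $\mathfrak g$ is perfect and acts irreducibly, and its simple quotient has the adjoint group of $\GG$ as connected automorphism group \cite{St}. Schur's lemma gives $T_i\subset\bar k^\times\GG$.
\end{proof}

We call $D$ \emph{natural} if $\GG$ is $\SL(D)$, $\Sp(D)$ or $\SO(D)$. This includes the three $8$-dimensional modules in type $D_4$. Let us check that Theorem \ref{small} holds when $D$ is natural. Being perfect, $S$ lies in the image of $\BB_n$, hence in $G(\la)$. If $\GG$ preserves a bilinear form, then the $s_i$ are similitudes of it. Their eigenvalues force the multiplier to be $-\alpha$, so $\la=m(\la)$. Conversely, if $\la=m(\la)$, then $S$ preserves a bilinear form, and so does $\GG$. Thus $S$ and $G(\la)$ are finite forms of the same algebraic group. The second is defined over $\F_p$, so $S$ contains a Sylow $p$-subgroup of it. By Tits' lemma \cite[(1.6)]{Se}, a proper subgroup with this property lies in a proper parabolic subgroup. As $S$ is irreducible, $S=G(\la)$.

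The next two lemmas therefore complete the proof of Theorem \ref{small}. When $\GG$ has classical type we denote by $V$ the natural module of its simply connected cover. The corresponding cover of $S$ is irreducible and primitive on $V$.

\begin{lemma}
If $e\neq2$, then $D$ is natural.
\end{lemma}
\begin{proof}
The torus $T_1$ gives a cocharacter of $\bar k^\times\GG$ with weights $0$ and $1$ on $D$. So there is a dominant coweight $h$ with $\langle\mu-w_0\mu,h\rangle=1$, where $w_0$ is the longest element of the Weyl group. These pairs $(\mu,h)$ are listed in \cite[1.3.9]{De}. If $D$ is not natural, we are in one of two cases.
\begin{itemize}
\item $\GG$ has type $A$, $D=\Lambda^jV$ with $2\leq j\leq\dim V-2$, and $s_i$ is induced, up to a scalar, by a pseudo-reflection $r_i$ with eigenvalue $t^{\pm1}$.
\item $D$ is a spin or half-spin module, $\dim V\geq7$, and $s_i$ is induced, up to a scalar, by an element $r_i\in\SO(V)$ with eigenvalues $t,t^{-1},1,\dots,1$.
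\end{itemize}
The $r_i$ satisfy the braid relations up to scalars. These scalars are $1$, in view of the multiplicity of the eigenvalue $1$.

In the first case we may assume, replacing $V$ with its dual, that the eigenvalue is $t$. Write $r_i(x)=x+\varphi_i(x)v_i$. The braid relations and irreducibility give $\varphi_i(v_j)=0$ for $|i-j|\geq2$, and $\varphi_i(v_{i+1})\varphi_{i+1}(v_i)=-t$. So $V$ is a quotient of the reduced Burau representation. Comparing eigenvalues we get $s_i=-\Lambda^jr_i$, which contradicts $\la\in\EE_n$.

In the second case let $a_i,b_i$ be the eigenvectors of $r_i$ for $t,t^{-1}$, normalized by $(a_i,b_i)=1$, and let $P_i$ be the plane they span. They are isotropic, and
$$
r_i(x)=x+(t-1)(x,b_i)a_i+(t^{-1}-1)(x,a_i)b_i .
$$
For $|i-j|\geq2$ the planes $P_i,P_j$ are equal or orthogonal, since $r_i$ and $r_j$ commute. Equality would give $P_3=P_1=P_4$, and $r_3,r_4$ would commute. So they are orthogonal. If $(a_1,a_2)=0$, then the $a_i$ span an invariant totally isotropic subspace, which is impossible.

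Hence $(a_1,a_2)\neq0$. By the braid relation $r_2a_1$ is proportional to $r_1^{-1}a_2$, and this is now a nontrivial linear relation between $a_1,b_1,a_2,b_2$. So each $l_i=P_i\cap P_{i+1}$ is a line. The lines $l_1\subset P_1$ and $l_2\subset P_3$ are distinct and orthogonal, and $l_2=r_1r_2r_3l_1$ gives $l_2=r_2l_1$. Thus $r_2$ exchanges $l_1$ and $l_2$, and $t^2=-1$. Let $l_0\subset P_1$ and $l_{n-1}\subset P_{n-1}$ be the lines orthogonal to $l_1$ and $l_{n-2}$. Then $l_0,\dots,l_{n-1}$ are non-isotropic, pairwise orthogonal, and permuted by the $r_i$. This contradicts primitivity.
\end{proof}

\begin{lemma}
If $e=2$, then $D$ is natural.
\end{lemma}
\begin{proof}
Here $H_3\otimes\bar k=M_2(\bar k)\times\bar k[z]/(z^2)$, and $s_i+1=u_i+z$ for $i=1,2$, with $u_i\in M_2(\bar k)$ nilpotent. If $z=0$ on $D$, then $D$ is a module for the Temperley-Lieb algebra, so $\la=[n-j,j]$. This is the $2$-regularization of $[n-j,1^j]$, and James' regularization theorem \cite{Ja} gives $\la\notin\EE_n$. So $z\neq0$ on $D$. Also $u_1\neq0$ on $D$, as $s_1\neq s_2$.

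By Lemma \ref{alg}, $\GG$ contains the groups $1+\bar k(u_i+z)$. It therefore contains $\SL_2(\bar k)\subset M_2(\bar k)$ and $1+z$. The diagonal torus of this $\SL_2$ is a cocharacter $h$ in the coroot lattice, conjugate to $-h$, with weights in $\{0,\pm1\}$ on $D$. We take $h$ dominant. Then $\langle\mu,h\rangle=1$. All the coefficients of $h$ on the simple coroots are positive integers, so $\mu$ is a fundamental weight.

The unipotent element $1+z$ belongs to the Levi subgroup centralizing $h$, and acts trivially on the $h$-weight spaces of weight $\pm1$. So it lies in a product of simple factors of this Levi subgroup which act trivially on these spaces. Each root $\gamma$ of such a factor satisfies $\langle\gamma,h\rangle=0$ and
\begin{equation}\label{hyp}
\langle\nu,h\rangle\langle\nu,\gamma^\vee\rangle=0\quad\text{for every weight $\nu$ of $D$.}
\end{equation}
Summing $\langle w\xi,h\rangle^2\langle w\xi,\gamma^\vee\rangle^2$ over the Weyl group, we get a nonzero invariant quartic in $\xi$ that vanishes at $\mu$. In the exceptional types $4$ is not a degree of the Weyl group, so every invariant quartic is a multiple of $|\xi|^4$. Hence $\GG$ has classical type. Suppose that $D$ is not natural. In the usual coordinates there are three cases.
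\begin{itemize}
\item The type is $A$ and $\mu=(1^j,0,\dots,0)$, with $2\leq j\leq\dim V-2$. Then $h=(1,0,\dots,0,-1)$.
\item The type is $B$, $C$ or $D$ and $\mu=(1^j,0,\dots,0)$, with $j\geq2$. Then $h=(1,0,\dots,0)$.
\item $D$ is a spin module in type $B_\ell$, $\ell\geq3$, or a half-spin module in type $D_\ell$, $\ell\geq5$. Then $h=(2,0,\dots,0)$ or $h=(1,1,0,\dots,0)$.
\end{itemize}
In the first two cases $\gamma$ involves only coordinates where $h$ vanishes, and some Weyl conjugate of $\mu$ violates (\ref{hyp}). In the third case (\ref{hyp}) forces $h=(1,1,0,\dots,0)$ and $\gamma=\pm(1,-1,0,\dots,0)$.

Let then $r_i\in\SO(V)$ be the unipotent element corresponding to $-s_i$. The elements $r_1,r_2$ lie in a subgroup $\SO_4$, and act on its natural module $\bar k^2\otimes\bar k^2$ as $(1-u_i)\otimes(1-z')$, with $z'\neq0$ nilpotent. So the image of $(r_i-1)^2$ is a line $l_i$, and $(r_i-1)l_{i\pm1}\subset l_i$. For all other $j$, the unipotent element $r_i$ commutes with $r_j$, hence fixes $l_j$ pointwise. The sum of the $l_j$ is therefore invariant, and it is killed by $(r_1-1)^2\neq0$. This contradicts the irreducibility of $V$.
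\end{proof}

It remains to prove Corollary \ref{corC}. The module $D=D^\la$ is defined over $\Q(\alpha)$. Since $\BB_n$ is perfect, the Zariski closure $\mathbf Z$ of its image lies in the group $\GG$ equal to $\SL(D)$ if $\la\neq m(\la)$, and to $\Sp(D)$ or $\SO(D)$ otherwise. For all large primes $p\equiv1\bmod e$, reduction modulo a prime above $p$ is a bijection on simple modules. It preserves our hypotheses on $D$ and the type of its invariant form. By Corollary \ref{corss} or Theorem \ref{small}, $\mathbf Z(\F_p)$ contains $G(\la)$, whose order is at least a fixed positive multiple of $p^{\dim\GG}$. Hence $\dim\mathbf Z=\dim\GG$, and $\mathbf Z=\GG$.

\end{document}
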